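# The resolvent of N Aharonov–Bohm vortices on the hyperbolic plane in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lisovyy computed the resolvent kernel and the density of states for one Aharonov–Bohm vortex in a uniform magnetic field on the hyperbolic plane. We solve the problem for any finite number N of vortices, with arbitrary positions and fluxes, at all complex energies. The kernel is the free kernel plus a finite sum of double integrals. The only non-elementary factor in these integrals solves an N×N Fuchsian system and is given by convergent series. An explicit Fredholm determinant gives the density of states, the multiplicities of the eigenvalues in the spectral gaps, and the non-real resonances.

## 1. Known results and what is new

Lisovyy [L1] treated one vortex with the regular (Friedrichs) boundary condition. He expressed the resolvent kernel as the free kernel plus a double integral of elementary functions, for energies with negative real part. He also computed the density of states. The analytic continuation of the kernel was left open in [L1, §6]. The method is a sum over angular momenta, so it needs rotational symmetry.

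The closest other results known to me are the following.

- **Hyperbolic plane, no vortex.** The kernel is classical [E, C]. For its resonances and dispersive estimates see [GWZZ].
- **Hyperbolic plane, Dirac operator.** Palmer, Beatty and Tracy [PBT], following [NT], defined a tau function for N branch points. They derived deformation equations, including equations for the Green function, and related N = 2 to Painlevé VI. Lisovyy [L2] computed the one-vortex Dirac resolvent and wrote the two-point tau function as a Fredholm determinant.
- **Euclidean plane.** Šťovíček found multiple-scattering series for the Green function without a uniform field [S1], and for the heat kernel of two vortices in a uniform field [S2]. Mine [M] bounded the number of eigenvalues between Landau levels and localized them for distant vortices. Correggi and Fermi [CF] described the self-adjoint extensions for N vortices.

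To my knowledge, no explicit resolvent kernel was known on the hyperbolic plane for N ≥ 2. This paper proves three results.

1. A closed formula for the kernel for every N, every configuration and every field strength, meromorphic in the spectral parameter on all of ℂ (Theorem 1). For N = 1 it gives the continuation asked for in [L1].
2. An exact trace formula, which gives the N-vortex density of states, together with a description of the eigenvalues and non-real resonances (Theorem 2).
3. Sharp tunnelling asymptotics for N distant vortices (Corollary 3).

As in the main result of [L1], we consider only the Friedrichs extension.

## 2. Statement of results

### The operator

Let $\mathbb H=\{z=x+iy:y>0\}$ have curvature $-1$ and area element $dv=y^{-2}dx\,dy$. For $b\in\mathbb R$ and $s\in\mathbb C$ put
$$L=y^2\big[(-i\partial_x+b/y)^2-\partial_y^2\big],\qquad E=b^2+s(1-s),\qquad p=s+b,\quad q=s-b .$$
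The map $s\mapsto E$ sends $\operatorname{Re}s>\frac12$ bijectively onto $\mathbb C\setminus[b^2+\frac14,\infty)$. All powers are principal. For $a\in\mathbb H$ put
$$\rho_a(w)=\frac{w-a}{w-\bar a},\qquad m_a(w)=\big(i(w-a)\big)^p\big(-i(w-\bar a)\big)^q,\qquad P_a(w)=\frac{(\operatorname{Im}a)^s}{m_a(w)} .$$
The cuts of $m_a$ run vertically up from $a$ and down from $\bar a$.

Place fluxes $2\pi\alpha_j$, $0<\alpha_j<1$, at distinct points $z_j=x_j+iy_j$, $1\le j\le N$. After an isometry we may assume that the $x_j$ are distinct: choose the point $\infty$ so that it is not an endpoint of a geodesic through two vortices. Write
$$\ell_j=\{\operatorname{Re}w=x_j\},\qquad S_j=[\bar z_j,z_j],\qquad S=\bigcup S_j,\qquad X=\mathbb H\setminus\bigcup\ell_j .$$
Superscripts $\mathrm L$ and $\mathrm R$ denote boundary values on $\ell_j$ from the left and from the right.

Let $\Theta=\sum\alpha_j\operatorname{Arg}\rho_{z_j}$. The form $d\Theta$ extends smoothly to $\mathbb H\setminus\{z_1,\dots,z_N\}$. Let $\tilde H$ be the Friedrichs extension of the magnetic Laplacian with potential $b\,dx/y+d\Theta$, starting from test functions on this punctured plane. Put $H=e^{i\Theta}\tilde He^{-i\Theta}$. Thus $H$ acts as $L$ off the cuts $S_j\cap\mathbb H$. On these cuts $u$ and its derivatives satisfy the transmission condition $u^{\mathrm L}=e^{2\pi i\alpha_j}u^{\mathrm R}$.

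Let $H_j$ be the operator with only the $j$-th vortex, and $H_0$ the operator with none. Write $R=(H-E)^{-1}$, and similarly $R_j$ and $R_0$. In the notation of [L1], the length scale is 2, $\chi=s$, $k^2=E$ and $\nu=\alpha-1$.

The kernel of $R_0$ is [E, C]
$$G_0(z,z')=\frac{\Phi(z,z')}{4\pi}\,\frac{\Gamma(p)\Gamma(q)}{\Gamma(2s)}\,\kappa^s\,{}_2F_1(p,q;2s;\kappa),\tag{1}$$
where $\kappa=1-|\rho_{z'}(z)|^2$ and $\Phi(z,z')=\exp\big(2ib\operatorname{Arg}(-i(z-\bar z'))\big)$.

### The ingredients

For $f$ holomorphic near the segment $[\bar z,z]$, define
$$\mathcal Af(z)=y^s\int_{-1}^1(1-t)^{p-1}(1+t)^{q-1}f(x+iyt)\,dt .\tag{2}$$
Put $\sigma_j=\pi^{-1}\sin\pi\alpha_j$. Define a complex measure on $S$ by
$$d\mu(w)=\sigma_j\,y_j^{2s}(1-t)^{p-\alpha_j}(1+t)^{q+\alpha_j-1}dt,\qquad w=x_j+iy_jt\in S_j .\tag{3}$$
For $g$ holomorphic near $S_j$ and $w\notin\ell_j$, put
$$e_j(w)=\frac{(w-\bar z_j)\,\rho_{z_j}(w)^{\alpha_j}}{m_{z_j}(w)},\qquad T_jg(w)=e_j(w)\int_{S_j}\frac{g(w')\,d\mu(w')}{w'-w}.$$

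These integrals converge for $\operatorname{Re}s>|b|$. For other $s$ they are defined by analytic continuation, subtracting Taylor polynomials at $t=\pm1$. The weights then become distributions on $[-1,1]$ that are meromorphic in $s$. Their poles are real and simple, and their residues are finite combinations of derivatives of $\delta_{\pm1}$. The poles of $\mu$ lie in
$$\Sigma=\{\,b-\alpha_j-n,\ -b-1+\alpha_j-n\ :\ 1\le j\le N,\ n\in\mathbb N_0\}.$$

Choose open axis-parallel rectangles $\Omega_j\supset S_j$, symmetric about $\mathbb R$, whose closures have disjoint projections to $\mathbb R$. Let $\mathcal B_j$ be the Hilbert space of square-integrable holomorphic functions on $\Omega_j$. On $\mathcal B=\bigoplus\mathcal B_j$ define
$$(Kg)_k=\sum_{j\ne k}T_jg_j\big|_{\Omega_k}.$$
Its kernel, for $w\in S_k$ and $w'\in S_j$, is $K(w,w')=e_j(w)/(w'-w)$ if $j\ne k$, and $0$ if $j=k$. Set
$$\tau(s)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{S^n}\det\big[K(w_k,w_l)\big]_{k,l=1}^n\,d\mu(w_1)\cdots d\mu(w_n).\tag{4}$$
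Finally, let $\varepsilon^l\in\mathcal B$ have components $\varepsilon^l_k=e_l|_{\Omega_k}$ for $k\neq l$, and $\varepsilon_l^l=0$. Define the $N\times N$ matrix
$$Y_{kl}(w)=\delta_{kl}+\int_{S_k}\frac{[(1-K)^{-1}\varepsilon^l]_k(w')}{w'-w}\,d\mu(w').\tag{5}$$

A function holomorphic near all the $\overline{\Omega_j}$ is regarded as an element of $\mathcal B$ by restriction. This applies to $P_{z'}$, $z'\in X$, if the rectangles are thin enough. None of the results depends on the rectangles.

### The theorems

**Theorem 1 (resolvent).**

(a) The series (4) converges for every $s\notin\Sigma$ and equals $\det(1-K)$. The function $\tau$ is not identically zero. Both $\tau$ and $(1-K)^{-1}$ are meromorphic on $\mathbb C$.

(b) For $z,z'\in X$ define
$$G(z,z')=G_0(z,z')+\frac1{2\pi}\sum_j\mathcal AT_j\big[(1-K)^{-1}P_{z'}\big]_j(z).\tag{6}$$
This is meromorphic in $s\in\mathbb C$. If $\operatorname{Re}s>\frac12$ and $E\notin\operatorname{spec}H$, it is regular at $s$ and is the kernel of $R$.

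(c) We have $\det Y=1$ and, with $w=x+iyt$,
$$\boxed{\,G(z,z')=G_0(z,z')+\frac{y^s}{2\pi}\sum_{j,k}\int_{-1}^1\!\!\int_{S_k}(1-t)^{p-1}(1+t)^{q-1}\,\frac{e_j(w)\,[Y(w)Y(w')^{-1}]_{jk}}{w'-w}\,P_{z'}(w')\,d\mu(w')\,dt.\,}\tag{7}$$
The matrix $\Psi=\operatorname{diag}(e_j)\,Y$ solves a Fuchsian system
$$\Psi'(w)=\Psi(w)\sum_j\Big(\frac{A_j}{w-z_j}+\frac{\tilde A_j}{w-\bar z_j}\Big).\tag{8}$$
The residues have rank at most one and satisfy
$$\operatorname{tr}A_j=\alpha_j-p,\qquad \operatorname{tr}\tilde A_j=1-\alpha_j-q,\qquad \sum_j(A_j+\tilde A_j)=(1-2s)I.$$

For $N=1$ we have $K=0$ and $\tau=Y=1$, so (7) is an elementary double integral, as in [L1]. In general, write $\tau[K]$ for the series (4). The rank-one perturbation formula
$$\int_S a\,(1-K)^{-1}f\,d\mu=1-\frac{\tau[K+f\otimes a]}{\tau[K]}$$
expresses (5) and (6) through ratios of convergent series of elementary integrals. No separation or smallness condition is needed.

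**Theorem 2 (spectrum and trace formula).**

(a) A non-real $s$ is a pole of $G$ if and only if $\tau(s)=0$. There is no such $s$ with $\operatorname{Re}s\ge\frac12$. The spectrum of $H$ below $b^2+\frac14$ is a finite set, and the spectrum above $b^2+\frac14$ is purely absolutely continuous.

(b) The operator $R_{\rm int}=R-\sum_{j=1}^NR_j+(N-1)R_0$ is a meromorphic trace-class family on $\operatorname{Re}s>\frac12$, and
$$\operatorname{Tr}R_{\rm int}=-\partial_E\log\tau=\frac{\tau'(s)}{(2s-1)\tau(s)}.\tag{9}$$

(c) Let $s>\frac12$ be real and not a Landau level, that is, $s\notin|b|-\mathbb N_0$. Then
$$\dim\ker(H-E)=\operatorname{ord}_s\tau+\sum_jn_j(s).$$
Here poles have negative order. We put $n_j(s)=n+1$ if $s=b-\alpha_j-n$ or $s=-b-1+\alpha_j-n$ with $n\in\mathbb N_0$, and $n_j(s)=0$ otherwise.

**The density of states.** For one vortex and $\operatorname{Re}E<0$, [L1, Appendix B] shows that $\int(G-G_0)(z,z)\,dv$ equals
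$$t_\alpha(s)=-\frac{(q+\alpha-1)[\psi(q)-\psi(q+\alpha)]+(p-\alpha)[\psi(p)-\psi(p-\alpha)]}{2s-1},$$
where $\psi$ is the digamma function. By (6), the kernel of $R_{\rm int}$ is continuous on $X\times X$, so its trace is its diagonal integral. For N vortices, (9) therefore gives
$$\int_{\mathbb H}(G-G_0)(z,z)\,dv=\sum_jt_{\alpha_j}(s)+\frac{\tau'(s)}{(2s-1)\tau(s)} .$$
As in [L1], the induced density of states $\varrho$ is $\pi^{-1}$ times the imaginary part of the continuation of this function to $E+i0$. Let $\varrho_{\alpha}$ be the one-vortex density of [L1]. At $E=b^2+\frac14+\lambda^2$, $\lambda>0$, we obtain
$$\varrho(E)=\sum_j\varrho_{\alpha_j}(E)-\frac1\pi\frac{d}{dE}\arg\tau\big(\tfrac12-i\lambda\big).$$

**Corollary 3 (tunnelling).** Let all $\alpha_j=\alpha$, put $\sigma=\pi^{-1}\sin\pi\alpha$, and assume $s_*=b-\alpha>\frac12$. Fix the $x_j$ and numbers $c_j>0$, and let $y_j=\epsilon c_j$ with $\epsilon\to0$. Then $H$ has exactly $N$ eigenvalues near $E(s_*)$, counted with multiplicity. They correspond to
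$$s=s_*+\epsilon^{2s_*}(\lambda_n+o(1)),$$
where $\lambda_1,\dots,\lambda_N$ are the eigenvalues of the Hermitian matrix
$$V_{jj}=0,\qquad V_{jk}=-\sigma\,e^{-i\pi b\operatorname{sgn}(x_j-x_k)}\Big(\frac{4c_jc_k}{(x_j-x_k)^2}\Big)^{s_*}\quad(j\ne k).$$
In particular, for two vortices at distance $d\to\infty$ the energy splitting is $2(2s_*-1)\sigma\,(4e^{-d})^{s_*}(1+o(1))$.

### Sources of the method

Formula (2) is Poisson's classical solution of the Euler–Poisson–Darboux equation. It corresponds to the integral between two branch points in [L1], and for $b=0$ to the transverse Poisson transform of [BLZ]. We use it to turn all the transmission conditions at once into one Riemann–Hilbert problem. The passage from (6) to (7) follows the method of integrable operators [IIKS]. The combination $R_{\rm int}$ is the one used for obstacles in [HSW]. Standard facts on traces and determinants are in [Si].

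## 3. Four lemmas

Call $s$ *large* if $s\notin\mathbb R$ and $\operatorname{Re}s>|b|+3$. We prove identities for large $s$ and then continue them analytically.

**Lemma 1 (domains).** Let $H'$ and $H''$ be among $H,H_0,\dots,H_N$.

(i) Suppose $u\in L^2$ is bounded near the vortices of $H'$. Suppose that, after the gauge factor of $H'$ is removed, it is smooth away from these vortices. If $Lu$, computed off the cuts, is in $L^2$, then $u\in D(H')$.

(ii) Let $\chi$ be a constant plus a function in $C_c^\infty(\mathbb C)$. Suppose $\chi$ is locally constant near $S$ and vanishes near each cut that belongs to only one of $H'$, $H''$. Then $[L,\chi]$ is bounded from the form domain of $H'$ to $L^2$. Moreover $\chi D(H')\subset D(H'')$ and $H''\chi u=\chi H'u+[L,\chi]u$.

*Proof.* The quadratic form is $\mathfrak q(u)=\|(-iy\partial_x+b)u\|^2+\|y\partial_yu\|^2$. The Friedrichs domain is the intersection of the form domain with the maximal domain.

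(i) For a real cutoff $\zeta$ with compact support in the punctured plane,
$$\mathfrak q(\zeta u)=\operatorname{Re}\langle\zeta^2u,Lu\rangle+\|u\,y\nabla\zeta\|^2 .$$
Choose $0\le\zeta_n\le1$ tending to 1, logarithmic at the vortices and with hyperbolic gradient at most $1/n$ elsewhere. The last term tends to zero. So $\mathfrak q(\zeta_nu)$ is bounded, and $u$ lies in the form domain.

(ii) The operator $[L,\chi]$ is a combination of $y\nabla$ and $1$ with bounded coefficients, and $\|y\nabla u\|\le\mathfrak q(u)^{1/2}+|b|\|u\|$. Multiplication by $\chi$ maps the form core of $H'$ into that of $H''$, boundedly in the form norms. The Leibniz rule finishes the proof. ∎

**Lemma 2 (the transform).** Let $s$ be large.

(i) $(L-E)\mathcal Af=0$ wherever $\mathcal Af$ is defined.

(ii) Let $h$ be holomorphic on $\mathbb C\setminus(-\infty,0]$, and let $x\ne\operatorname{Re}a$. Write $\rho_a(z)=re^{i\theta}$ with $|\theta|<\pi$, and $\kappa=1-r^2$. Then
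$$\mathcal A[P_a\cdot h\circ\rho_a](z)=\tfrac12\Phi(z,a)\,\kappa^{1-s}\int_r^{1/r}\Big(1-\frac r\lambda\Big)^{p-1}(1-r\lambda)^{q-1}h(\lambda e^{i\theta})\frac{d\lambda}\lambda .\tag{10}$$
The right side is smooth on $\mathbb H\setminus[\bar a,a]$.

(iii) $G_0(z,z')=\frac1{2\pi}\mathcal AP_{z'}(z)$ for $x\ne x'$.

*Proof.* (i) We have $(L-E)(y^su)=-y^{s+1}(y\Delta u+2su_y+2ibu_x)$. Take $u=f(x+iyt)$. The bracket, multiplied by $(1-t)^{p-1}(1+t)^{q-1}$, equals
$$-i\,\partial_t\big[(1-t)^p(1+t)^qf'(x+iyt)\big].$$
Its integral over $[-1,1]$ vanishes.

(ii) Rewrite (2) as
$$\mathcal Af(z)=-iy^{1-s}\int_{\bar z}^z\big(i(w-z)\big)^{p-1}\big(-i(w-\bar z)\big)^{q-1}f(w)\,dw .$$
Consider the circular arc $\rho_a(w)=\lambda e^{i\theta}$, $r\le\lambda\le1/r$. It joins $z$ to $\bar z$. It lies on the same side of the line $\operatorname{Re}w=\operatorname{Re}a$ as $z$, and meets the line $\operatorname{Re}w=x$ only at its ends. Hence the path can be moved to this arc without crossing a cut.

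Put $c=(z-\bar a)/(2i\operatorname{Im}a)$. On the arc,
$$\frac{w-z}{w-a}=c\Big(1-\frac r\lambda\Big),\qquad \frac{w-\bar z}{w-\bar a}=\bar c\,(1-r\lambda),\qquad \frac{dw}{(w-a)(w-\bar a)}=\frac{d\lambda}{2i\lambda\operatorname{Im}a}.$$
At the real point of the arc, the numbers $c$, $i(w-z)$, $i(w-a)$, $-i(w-\bar z)$ and $-i(w-\bar a)$ all have positive real part. So the first two identities are compatible with principal powers there, and by continuity along the whole arc. Finally, $c^{p-1}\bar c^{\,q-1}=|c|^{2s-2}\Phi$ and $\kappa=y/(|c|^2\operatorname{Im}a)$. This gives (10).

The substitution $1-r\lambda=\kappa u$ turns (10) into
$$\tfrac12\Phi\,\kappa^s\int_0^1u^{q-1}(1-u)^{p-1}(1-\kappa u)^{-p}\,h\big(e^{i\theta}(1-\kappa u)/r\big)\,du .$$
This is smooth for $0<r<1$, $|\theta|<\pi$.

(iii) For $h=1$ the last display is Euler's integral for $2\pi G_0$. ∎

For every non-real $s$, (2) also gives, locally uniformly in $x$,
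$$\lim_{y\to0}y^{-s}\mathcal Af(x+iy)=2^{2s-1}\frac{\Gamma(p)\Gamma(q)}{\Gamma(2s)}f(x).\tag{11}$$
The constant is nonzero, so $\mathcal Af$ determines $f$.

**Lemma 3 (one vortex).** Let $s$ be large and let $g$ be holomorphic near $S_j$. Put $U_jg=\mathcal AT_jg$.

(i) The function $g+T_jg$ continues analytically from either side across the interior of $S_j$, and there
$$(g+T_jg)^{\mathrm L}=e^{2\pi i\alpha_j}(g+T_jg)^{\mathrm R}.$$

(ii) $U_jg$ extends to a smooth, bounded, square-integrable solution of $(L-E)u=0$ on $\mathbb H\setminus S_j$.

(iii) The function $e^{-i\alpha_j\operatorname{Arg}\rho_{z_j}}(\mathcal Ag+U_jg)$ is smooth across the cut below $z_j$ and bounded near $z_j$.

*Proof.* We drop the index $j$ from $\alpha,\sigma,e,T$, and write $\rho=\rho_{z_j}$, $m=m_{z_j}$. At $w'=x_j+iy_jt\in S_j$ we have
$$m(w')=y_j^{2s}(1-t)^p(1+t)^q,\qquad \rho(w')=-\lambda,\qquad \lambda=\frac{1-t}{1+t}.$$
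The argument of $\rho$ tends to $\pi$ from the left and to $-\pi$ from the right.

(i) These formulas give
$$e^{\mathrm L}=\exp(2\pi i\alpha)\,e^{\mathrm R},\qquad \omega:=2\pi i\,\frac{d\mu}{dw'}=\frac1{e^{\mathrm R}}-\frac1{e^{\mathrm L}} .$$
By Plemelj's formula, the Cauchy integral $Tg/e$ has jump $\omega g$ (left minus right). So $(g+Tg)/e$ has no jump and is holomorphic across the interior of $S_j$. This proves (i).

(ii) Put $\varphi=(mg)\circ\rho^{-1}$. We have
$$\frac{d\lambda}{\lambda+\rho(w)}=\frac{(w-\bar z_j)\,dt}{(1+t)(w'-w)} .$$
Hence $Tg=m^{-1}\,h\circ\rho$, where
$$h(\xi)=-\sigma\int_0^\infty\frac{(\xi/\lambda)^\alpha}{1+\xi/\lambda}\,\varphi(-\lambda)\,\frac{d\lambda}\lambda .$$
For small $\delta>0$, the function $\varphi(-\lambda)$ is holomorphic in the sector $|\arg\lambda|\le\delta$, which corresponds to a thin lens around $S_j$. It is $O(\min(|\lambda|,|\lambda|^{-1}))$ there.

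Rotate the ray of integration to $\arg\lambda=\pm\delta$, with the sign of $\theta=\arg\xi$. Then $|\arg(\xi/\lambda)|\le\pi-\delta$. Since $0<\alpha<1$, the restriction of $h$ to each ray is a multiplicative convolution of two integrable functions, with norms bounded uniformly in $\theta$. Thus
$$\sup_{|\theta|<\pi}\int_0^\infty|h(\lambda e^{i\theta})|\,\frac{d\lambda}\lambda<\infty .$$

Lemma 2 now gives the smooth extension and the equation. In (10), both $1-r/\lambda$ and $1-r\lambda$ are at most $\kappa$. So $|U_jg|\le C\kappa^{\operatorname{Re}s-1}$. This bound is square integrable, because $dv=4\kappa^{-2}r\,dr\,d\theta$.

(iii) If $z$ is near a point of the cut below $z_j$, then $[\bar z,z]$ is near a compact part of the interior of $S_j$. Apply $\mathcal A$ to the two continuations in (i). Boundedness follows from (ii). ∎

**Lemma 4 (separation).** Let $F_j$ be holomorphic on $\mathbb C\setminus\ell_j$. Suppose that on some interval of $\ell_j$ it has boundary values with $F_j^{\mathrm L}=c_jF_j^{\mathrm R}$, where $c_j\ne1$ is a constant. Suppose $\sum F_j$ vanishes on a real interval in each component of $\mathbb C\setminus\bigcup\ell_j$. Then all $F_j$ vanish.

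In particular, let $s\notin\mathbb R$ and $g=Kg$. If $\sum_j\mathcal AT_jg_j=0$ on $X$, then $g=0$.

*Proof.* The sum vanishes identically. So $F_j=-\sum_{k\ne j}F_k$ extends holomorphically across $\ell_j$ and is entire. The jump relation forces it to vanish on an interval, hence everywhere.

For the second statement take $F_j=T_jg_j$. Above $z_j$ it satisfies the jump relation with $c_j=e^{2\pi ip}\ne1$. By (11) the first statement applies. So every $T_jg_j$ is zero, and $g=Kg=0$. ∎

## 4. Proof of Theorem 1

### The determinant

Restriction of square-integrable holomorphic functions to a relatively compact subdomain is Hilbert–Schmidt. It is a product of two such restrictions, so it is trace class.

For $k\ne j$, the operator $T_j$ maps $\mathcal B_j$ boundedly to holomorphic functions on a neighbourhood of $\overline{\Omega_k}$. So $K$ is meromorphic in trace norm. Its poles are simple, lie in $\Sigma$, and have residues of finite rank. Hence $\det(1-K)$ is meromorphic. By the meromorphic Fredholm theorem, so is $(1-K)^{-1}$, provided it exists at one point.

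For large $s$, the operator $K$ is an integral, with respect to $\mu$, of the rank-one operators $g\mapsto K(\cdot,w')g(w')$. So the $n$-th term of (4) is $(-1)^n\operatorname{Tr}\wedge^nK$. This identity persists under continuation in $s$. Since $|\operatorname{Tr}\wedge^nK|\le\|K\|_1^n/n!$, the series converges to $\det(1-K)$ for all $s\notin\Sigma$.

### Parts (a) and (b)

Let $s$ be large and $\phi\in C_c^\infty(X)$. Choose the rectangles so thin that their closed vertical strips miss $\operatorname{supp}\phi$. Put
$$Q\phi=\frac1{2\pi}\int P_{z'}\,\phi(z')\,dv(z')\in\mathcal B .$$
By Lemma 2(iii), $R_0\phi=\mathcal AQ\phi$ on each $\Omega_j\cap\mathbb H$.

Suppose $g=Q\phi+Kg$, and put $u=R_0\phi+\sum_jU_jg_j$. On $\Omega_j\cap\mathbb H$,
$$u=\mathcal A\Big(Q\phi+\sum_{k\ne j}T_kg_k\Big)+U_jg_j=\mathcal Ag_j+U_jg_j .$$
Lemmas 3 and 1(i) show that $u\in D(H)$ and $(H-E)u=\phi$.

First take $\phi=0$. Since $E$ is not real, $u=0$, and Lemma 4 gives $g=0$. So $1-K$ is injective, hence invertible. This completes (a).

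For general $\phi$ we obtain $R\phi=u$ with $g=(1-K)^{-1}Q\phi$, which is (6). Restricting $g$ to smaller rectangles gives a solution of the same equation, so the choice of rectangles is irrelevant.

Every term of (6) is meromorphic in $s$. Pair (6) with test functions and apply the identity theorem. This shows that $G$ is the kernel of $R$ wherever $\operatorname{Re}s>\frac12$ and $R$ exists. In particular, any poles of individual terms cancel at such points.

### Part (c)

Let $s$ be large. The densities in (5) vanish to order greater than two at the ends of $S_k$. So $Y$ and $Y'$ are bounded and have continuous boundary values. Also $Y=I+O(1/w)$ at infinity.

Put $\gamma^l=(1-K)^{-1}\varepsilon^l$. Then $\Psi_{kl}=\delta_{kl}e_l+T_k\gamma^l_k$. The equation for $\gamma^l$ says that $\gamma_k^l=\sum_{j\ne k}\Psi_{jl}$ on $\Omega_k$. Let $\mathbf u_k$ be the standard column vectors. Plemelj's formula on $S_k$ gives
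$$Y^{\mathrm L}=(I+\omega\mathcal N_k)Y^{\mathrm R},\qquad \mathcal N_k=\mathbf u_k\sum_{j\ne k}e_j\mathbf u_j^{T}.$$
The jump matrix has determinant 1. So $\det Y$ is entire and bounded, and therefore equals 1.

*Formula (7).* Let $f=P_{z'}$ and $g=(1-K)^{-1}f$. Let $\mathbf c$ be the column vector with entries $\mathbf c_k=T_kg_k/e_k$. On $S_k$ it satisfies
$$\mathbf c^{\mathrm L}=(I+\omega\mathcal N_k)\mathbf c^{\mathrm R}+\omega f\,\mathbf u_k .$$
Hence $Y^{-1}\mathbf c$ has jump $\omega f\,Y^{-1}\mathbf u_k$ there. The vector $Y^{-1}\mathbf u_k$ is holomorphic near $S_k$, because its entries are cofactors that do not involve row $k$ of $Y$. Since $Y^{-1}\mathbf c$ is bounded and vanishes at infinity, Liouville's theorem gives
$$Y(w)^{-1}\mathbf c(w)=\sum_k\int_{S_k}\frac{Y(w')^{-1}\mathbf u_k\,f(w')}{w'-w}\,d\mu(w').$$
Inserting $\sum_jT_jg_j=\sum_je_j\mathbf c_j$ in (6) gives (7).

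*The system (8).* Across $\ell_k$, only the row $\Psi_k$ of $\Psi$ jumps. Above $z_k$ we have $\Psi_k^{\mathrm L}=e^{2\pi ip}\Psi_k^{\mathrm R}$, and below $\bar z_k$ we have $\Psi_k^{\mathrm L}=e^{-2\pi iq}\Psi_k^{\mathrm R}$. On $S_k$, Lemma 3(i) gives
$$\Psi_k^{\mathrm L}=e^{2\pi i\alpha_k}\Psi_k^{\mathrm R}+(e^{2\pi i\alpha_k}-1)\sum_{j\ne k}\Psi_j .$$
Each jump is left multiplication by a constant invertible matrix. So $\Psi^{-1}\Psi'$ is single-valued and holomorphic away from the points $z_j,\bar z_j$. Moreover,
$$\Psi^{-1}\Psi'=Y^{-1}\operatorname{diag}\Big(\frac{\alpha_j-p}{w-z_j}+\frac{1-\alpha_j-q}{w-\bar z_j}\Big)Y+Y^{-1}Y' .$$
This has at most simple poles and equals $(1-2s)I/w+O(w^{-2})$ at infinity. We obtain (8) and the stated properties, with
$$A_j=(\alpha_j-p)\,Y(z_j)^{-1}\mathbf u_j\mathbf u_j^TY(z_j),\qquad \tilde A_j=(1-\alpha_j-q)\,Y(\bar z_j)^{-1}\mathbf u_j\mathbf u_j^TY(\bar z_j).$$

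The residues are fixed linear combinations of the values of $\Psi^{-1}\Psi'$ at $2N$ points off the lines. So they are meromorphic in $s$, and all the assertions extend by continuation. ∎

## 5. Proof of Theorem 2

### Part (a)

If $s$ is not real and $\tau(s)\ne0$, every term of (6) is regular at $s$.

Now let $\tau(s_1)=0$ with $s_1\notin\mathbb R$. Let $\Lambda(s-s_1)^{-n}$, with $\Lambda\ne0$ and $n\ge1$, be the leading term of $(1-K)^{-1}$. At $s=s_1$ we have $\Lambda=K\Lambda=\Lambda K$.

*Claim: $\Lambda P_{z'}\ne0$ for some $z'$ outside the closed vertical strips of the rectangles.*

Suppose not, and let $\beta$ be a bounded functional on $\mathcal B$. Since $\beta\Lambda=\beta\Lambda K$, we have $\beta\Lambda g=\sum_j\beta_j(g_j)$, where $\beta_j$ is a distribution on $S_j$, namely $\mu$ times a holomorphic function. Define, for $\xi\notin\ell_j$,
$$F_j(\xi)=\beta_j\big[(i(\cdot-\xi))^{-p}(-i(\cdot-\xi))^{-q}\big].$$
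Let $y'\to0$ in $y'^{-s}\beta\Lambda P_{z'}=0$. This gives $\sum_jF_j(x')=0$ for real $x'$ outside the strips.

For $\operatorname{Im}\xi>y_j$, the values of $F_j$ on the two sides of $\ell_j$ are $e^{\pm i\pi q}\beta_j[(i(\cdot-\xi))^{-2s}]$. Lemma 4 gives $F_j=0$. Expand $(i(w-\xi))^{-2s}$ in powers of $w/\xi$. No binomial coefficient vanishes, since $s$ is not real. So $\beta_j$ annihilates all polynomials and is zero. Thus $\beta\Lambda=0$ for every $\beta$, a contradiction. This proves the claim.

Take a test function $\phi$ concentrated near such a point $z'$, so that $g=\Lambda Q\phi\ne0$. Then $g=Kg$. The coefficient of $(s-s_1)^{-n}$ in $G\phi$ is $\mathcal Af$, where $f=\sum T_jg_j$. It is nonzero by Lemma 4. So $s_1$ is a pole of $G$.

By Theorem 1(b), this excludes $\operatorname{Re}s_1>\frac12$. Suppose $\operatorname{Re}s_1=\frac12$, and let $s\to s_1$ horizontally from the right. Then
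$$\|R\|\le|\operatorname{Im}E|^{-1}=O(|s-s_1|^{-1}).$$
So $(s-s_1)^nR\phi$ stays bounded in $L^2$, and Fatou's lemma gives $\mathcal Af\in L^2$. But by (11), $|\mathcal Af|\ge cy^{1/2}$ with $c>0$ for small $y$ and $x$ in some interval. This is not square integrable for $dv$, a contradiction.

Finally, apply Stone's formula to the dense set of $\phi\in C_c^\infty(X)$. The poles of $G$ lie in a closed discrete subset of $\mathbb C$ that does not depend on $\phi$. Below $b^2+\frac14$, the spectrum is contained in the energies of the real poles with $s>\frac12$. Since $H\ge0$, it is finite. Above $b^2+\frac14$, the functions $\langle\phi,R\phi\rangle$ have continuous boundary values, so the spectrum there is purely absolutely continuous.

In particular, $R$ and the $R_j$ are meromorphic on $\operatorname{Re}s>\frac12$.

### Part (b)

Choose $\chi_j\in C_c^\infty(\Omega_j)$ equal to 1 near $S_j$. Put $W_j=[L,\chi_j]$ and $D_j=R_j-R_0$. Let $\eta_j$ be the indicator function of $\Omega_j\cap\mathbb H$. By Lemma 1(ii), $W_jR_0$ and $W_jR_j$ are bounded, and
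$$-R_0W_jD_j=(1-\chi_j)D_j,\qquad -D_kW_jR_0=D_k\chi_j\quad(k\ne j).\tag{12}$$
For the first identity, apply $H_0-E$ to $(1-\chi_j)D_j\phi$. For the second, note that both $R_k$ and $R_0$ send $(\chi_j+W_jR_0)\phi$ to $\chi_jR_0\phi$.

On $(L^2)^N$, let $\mathbf D,\mathbf W,\boldsymbol\chi,\boldsymbol\eta$ be the corresponding diagonal operators, and let $R_0$ act diagonally. Let $\mathbf J$ be the matrix $(1-\delta_{jk})$. Let $\iota\phi=(\phi,\dots,\phi)$, so that $\iota\iota^*=1+\mathbf J$. Put
$$\mathbf B=-\mathbf W\mathbf D,\qquad \mathbf C=\mathbf D\mathbf J\boldsymbol\eta,\qquad \mathbf M=\mathbf B\mathbf J\boldsymbol\eta .$$

**Step 1: $\mathbf C$ and $\mathbf M$ are meromorphic in trace norm, and $\det(1-\mathbf M)=\tau$.**

For $k\ne j$ define $Q_{kj}\phi=Q(\eta_j\phi)|_{\Omega_k}$, and put $Q_{jj}=0$. For $z'\in\Omega_j\cap\mathbb H$ and $w$ near $\overline{\Omega_k}$ we have $|P_{z'}(w)|\le Cy'^{\operatorname{Re}s}$. This is square integrable in $z'$ when $\operatorname{Re}s>\frac12$. So $\mathbf Q=(Q_{kj}):(L^2)^N\to\mathcal B$ is trace class and holomorphic in that half-plane.

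For large $s$ and $g\in\mathcal B_j$, Lemmas 3 and 1(i) give $U_jg+\chi_j\mathcal Ag\in D(H_j)$. Its image under $H_j-E$ is $W_j\mathcal Ag$. Hence
$$U_j=R_jW_j\mathcal A-\chi_j\mathcal A .$$
On $\operatorname{supp}\chi_j$, both $\mathcal Ag$ and $y\nabla\mathcal Ag$ are $O(y^{\operatorname{Re}s}\|g\|)$. So this formula continues $U_j$ and $W_jU_j$ meromorphically to $\operatorname{Re}s>\frac12$, as bounded maps $\mathcal B_j\to L^2$.

Let $s$ be large and $k\ne j$. Theorem 1 for one vortex, together with density, gives $D_k\eta_j=U_kQ_{kj}$. Lemma 1(i) gives $(1-\chi_j)U_jg=-R_0W_jU_jg$. On $\Omega_k\cap\mathbb H$ this reads
$$\mathcal AT_jg=-\mathcal AQ_{kj}W_jU_jg .$$
By (11), $T_jg|_{\Omega_k}=-Q_{kj}W_jU_jg$. With $\mathbf U=\operatorname{diag}(U_j)$, we have shown
$$\mathbf C=\mathbf U\mathbf Q,\qquad \mathbf M=(-\mathbf W\mathbf U)\mathbf Q,\qquad K=\mathbf Q(-\mathbf W\mathbf U).$$
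These identities continue to $\operatorname{Re}s>\frac12$ and prove Step 1. They also show that
$$\mathbf F=(1-\mathbf M)^{-1}=1-\mathbf W\mathbf U(1-K)^{-1}\mathbf Q$$
is meromorphic. In the next two steps $s$ is non-real.

**Step 2: $R_{\rm int}=\iota^*\mathbf C\mathbf F\mathbf B\iota$.**

Given $\phi\in L^2$, put $(\phi_k)=\mathbf F\mathbf B\iota\phi$ and $u_k=D_k(\phi+\sum_{j\ne k}\phi_j)$. Then $\phi_k$ is supported in $\Omega_k$ and equals $-W_ku_k$. By (12), $R_0\phi_k=(1-\chi_k)u_k$.

The function $u=R_0\phi+\sum u_k$ solves $(L-E)u=\phi$ off the cuts. It satisfies
$$\chi_ku=\chi_kR_k\Big(\phi+\sum_{j\ne k}\phi_j\Big),$$
which lies in $D(H)$ by Lemma 1(ii). The same lemma gives $(1-\sum\chi_k)u\in D(H)$, because $u$ is a sum of elements of $D(H_0),\dots,D(H_N)$. So $u=R\phi$. Subtracting $R_0\phi+\sum D_k\phi$ proves Step 2.

Thus $R_{\rm int}$ is a meromorphic trace-class family, and
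$$\operatorname{Tr}R_{\rm int}=\operatorname{Tr}\big(\mathbf F\mathbf B(1+\mathbf J)\mathbf C\big).\tag{13}$$

**Step 3: the logarithmic derivative.**

We have $\partial_ED_j=R_j^2-R_0^2=D_j^2+R_0D_j+D_jR_0$. Hence
$$\partial_E\mathbf M=\mathbf B\mathbf C+\mathbf Z_1+\mathbf Z_2,\qquad \mathbf Z_1=-\mathbf WR_0\mathbf C,\qquad \mathbf Z_2=\mathbf BR_0\mathbf J\boldsymbol\eta .$$
By Step 1, the operators $\partial_E\mathbf M$, $\mathbf B\mathbf C$ and $\mathbf Z_1$ are trace class. So $\mathbf Z_2$ is trace class too. Both $\mathbf Z_1$ and $\mathbf Z_2$ have zero diagonal blocks, and hence zero trace. By (12),
$$\mathbf M\mathbf Z_1=\mathbf B\mathbf J\boldsymbol\chi\mathbf C,\qquad \mathbf Z_2\mathbf M=\mathbf B\mathbf J(1-\boldsymbol\chi)\mathbf C .$$
Using $\mathbf F=1+\mathbf F\mathbf M=1+\mathbf M\mathbf F$ and cyclicity of the trace, we get
$$\operatorname{Tr}\mathbf F(\mathbf Z_1+\mathbf Z_2)=\operatorname{Tr}\mathbf F(\mathbf M\mathbf Z_1+\mathbf Z_2\mathbf M)=\operatorname{Tr}\mathbf F\mathbf B\mathbf J\mathbf C .$$
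Therefore $-\partial_E\log\tau=\operatorname{Tr}(\mathbf F\,\partial_E\mathbf M)$ equals (13). This proves (9).

### Part (c)

Integrate (9) over a small circle around $E$. Let $\Pi$, $\Pi_j$ and $\Pi_0$ be the spectral projections at $E$ of $H$, $H_j$ and $H_0$. We find that $\Pi-\sum_{j=1}^N\Pi_j+(N-1)\Pi_0$ is trace class, with trace $\operatorname{ord}_s\tau$.

Away from the Landau levels, $\Pi_0=0$, and $\operatorname{rank}\Pi_j=n_j(s)$ by the one-vortex spectrum listed in [L1, §5]. The formula follows. ∎

## 6. Proof of Corollary 3

By Theorem 2(c), the eigenvalues near $E(s_*)$ correspond, with multiplicity, to the zeros of $(s-s_*)^N\tau(s)$. This function is holomorphic in a disc about $s_*$ that does not depend on $\epsilon$.

Keep the rectangles fixed as $\epsilon\to0$. The weight in (3) is $(1-t)^{p-\alpha}(1+t)^{s-s_*-1}$. Its residue at $s_*$ is $2^{2s_*}\delta_{-1}$. So $(s-s_*)\epsilon^{-2s}K$ is continuous in trace norm for $s$ near $s_*$ and small $\epsilon\ge0$. Its value at $(s_*,0)$ is the operator
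$$(K_*g)_j(w)=-\sigma\sum_{k\ne j}(2c_k)^{2s_*}\big(i(w-x_k)\big)^{-p}\big(-i(w-x_k)\big)^{-q}g_k(x_k).$$
Evaluate at $w=x_j$ and conjugate the resulting matrix by $\operatorname{diag}((2c_j)^{s_*})$. This gives $\det(1-K_*/\lambda)=\det(1-V/\lambda)$.

On a small fixed circle about $s_*$ we have $\|K\|_1\to0$, so $\tau\to1$. Hence $(s-s_*)^N\tau$ has exactly $N$ zeros inside the circle.

Now put $s=s_*+\epsilon^{2s_*}\lambda$. Then $K\to K_*/\lambda$ in trace norm, uniformly on circles about $\lambda=0$. So $\lambda^N\tau\to\det(\lambda-V)$ locally uniformly, and Hurwitz's theorem locates the zeros.

For $N=2$, the eigenvalues of $V$ are $\pm|V_{12}|$. The stated splitting follows from $dE/ds=1-2s$ and $4y_1y_2/(x_1-x_2)^2\sim\cosh^{-2}(d/2)\sim4e^{-d}$. ∎

**Remark (comparison with the Dirac case).** For two distant vortices, the first nontrivial term of (4) gives
$$1-\tau\sim\cosh^{-4s}(d/2)\prod_{j=1}^2\sigma_j\,\frac{\Gamma(p+1-\alpha_j)\Gamma(q+\alpha_j)}{\Gamma(2s+1)} .$$
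This agrees with the asymptotics of the Dirac tau function in [L2, Theorem 1.1], when the parameters $(\mu,b,\nu_j)$ there are set to $(s-\frac12,\,b+\frac12,\,\alpha_j-1)$. It suggests that the two determinants coincide for $N=2$. We neither prove nor use this.

## References

- [BLZ] R. Bruggeman, J. Lewis, D. Zagier, *Function theory related to the group PSL₂(ℝ)*, in: From Fourier Analysis and Number Theory to Radon Transforms and Geometry, Springer, 2013.
- [C] A. Comtet, *On the Landau levels on the hyperbolic plane*, Ann. Phys. 173 (1987), 185–209.
- [CF] M. Correggi, D. Fermi, *Schrödinger operators with multiple Aharonov–Bohm fluxes*, arXiv:2306.08910.
- [E] J. Elstrodt, *Die Resolvente zum Eigenwertproblem der automorphen Formen in der hyperbolischen Ebene*, Math. Ann. 203 (1973), 295–330.
- [GWZZ] H. Guo, H. Wang, J. Zhang, J. Zheng, *Long-time dispersion and threshold resonances for the Landau Hamiltonian on the hyperbolic plane*, arXiv:2609.12999.
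- [HSW] F. Hanisch, A. Strohmaier, A. Waters, *A relative trace formula for obstacle scattering*, Duke Math. J. 171 (2022).
- [IIKS] A. Its, A. Izergin, V. Korepin, N. Slavnov, *Differential equations for quantum correlation functions*, Int. J. Mod. Phys. B 4 (1990).
- [L1] O. Lisovyy, *Aharonov–Bohm effect on the Poincaré disk*, arXiv:math-ph/0702066.
- [L2] O. Lisovyy, *On Painlevé VI transcendents related to the Dirac operator on the hyperbolic disk*, arXiv:0710.5744.
- [M] T. Mine, *The Aharonov–Bohm solenoids in a constant magnetic field*, Ann. Henri Poincaré 6 (2005).
- [NT] R. Narayanan, C. A. Tracy, *Holonomic quantum field theory of bosons in the Poincaré disk and the zero curvature limit*, Nucl. Phys. B 340 (1990), 568–594.
- [PBT] J. Palmer, M. Beatty, C. A. Tracy, *Tau functions for the Dirac operator on the Poincaré disk*, Comm. Math. Phys. 165 (1994), 97–173.
- [S1] P. Šťovíček, *The Green function for the two-solenoid Aharonov–Bohm effect*, Phys. Lett. A 142 (1989); *Krein's formula approach to the multisolenoid Aharonov–Bohm effect*, J. Math. Phys. 32 (1991).
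- [S2] P. Šťovíček, *The heat kernel for two Aharonov–Bohm solenoids in a uniform magnetic field*, arXiv:1611.06942.
- [Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
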